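# Euler and orientation classes generate the homology of a point for cyclic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Georgakopoulos's conjecture on generators of the $RO(C_{2^n})$-graded integral homology of a point. We prove it in a stronger form: for every finite cyclic group, without transfers, using only uniquely determined quotients, and with an explicit list of ring generators for $C_{p^n}$. We then use this to compute the $RO(G)$-graded ring, with a closed formula for each group, for every finite group $G$ whose Sylow subgroups are cyclic.

## 1. Introduction

Let $G$ be a finite group and $H=H\underline{\mathbb Z}$. For $V\in RO(G)$ put
$$H^V_G=\pi_0^G(S^V\wedge H),\qquad\text{so that}\qquad \widetilde H_k^G(S^V;\underline{\mathbb Z})=H_G^{V-k}.$$
These groups form a graded ring $H_G^\star$. It contains the Euler classes $a_W\in H_G^W$ and, for oriented $W$, the orientation classes $u_W\in H_G^{W-\dim W}$. A *monomial* is a product of such classes.

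Suppose $G$ is cyclic. A *rotation* is a complex character regarded as an oriented real representation. Fix a faithful rotation $\lambda$, and let $s$ generate
$$H_G^{3-2\lambda}=H^2(S(2\lambda)/G;\mathbb Z)=H^2(BG;\mathbb Z)\cong\mathbb Z/|G|.\tag{1}$$
Call a degree $V$ *even* or *odd* according to the parity of $\dim V^G$.

### Previous results

Georgakopoulos [Ge] computed the Green functor for $C_4$. His main theorem is that it is generated by the Euler classes, the orientation classes and $s$ under multiplication, division, transfer and restriction. There $z$ counts as a quotient $y/x$ if $xz=y$ and $z,y$ have the same order. Such quotients need not be unique. He conjectured the same statement for all $C_{2^n}$ [Ge, §5] and checked it by computer in a finite range for $n\le5$.

Zeng [Ze] computed the case $C_{p^2}$, and Basu–Ghosh [BG] treated cyclic groups of square-free order. Ayala–Mazel-Gee–Rozenblyum [AMR] gave chain complexes for $C_{p^n}$ with $p$ odd. The positive and negative cones, and some mixed degrees, are computed in [SY, BD, DH]. For cyclic groups of odd order, Dugger–Hazel [DH] also express the odd classes through monomials and the negative cone.

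The strongest result is due to Zhang [Zh], who gives valuation formulas for the groups, products, restrictions, transfers and norms for every finite cyclic group. As far as I know, none of these works settles the conjecture.

Among nonabelian groups with cyclic Sylow subgroups, the answer is known for $D_{2p}$ [KL] and for groups of order $pq$ [An]. In general it is known to be determined by the Sylow subgroups together with the Weyl actions [An], [Zh, §2.1].

### New results

Call $z\in H^V_G$ the **exact quotient** $y/x$ if $xz=y$ and multiplication by $x$ is injective on all of $H_G^V$. It is then a quotient in the sense of [Ge], and it is the only one.

**Theorem A.** *Let $G$ be a finite cyclic group.*

1. *The smallest graded subring of $H_G^\star$ that contains the Euler and orientation classes and is closed under exact division by monomials is the even part of $H_G^\star$.*
2. *The smallest such subring that also contains $s$ is $H_G^\star$.*
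3. *Georgakopoulos's conjecture holds for every $C_{2^n}$. It requires no transfers and only exact quotients.*
4. *If $|G|>2$, then $s$ cannot be omitted. This remains so if one allows the Euler and orientation classes of all subgroups, transfers, restrictions, and all quotients in the sense of [Ge].*

For $G=C_{p^n}$ with $n\ge1$, we give the generators explicitly. For $0\le i<n$ put $\lambda_i=\lambda^{\otimes p^i}$, $a_i=a_{\lambda_i}$ and $u_i=u_{\lambda_i}$. Set
$$a_n=0,\qquad u_n=1,\qquad u_{-1}=pu_0.$$
If $p=2$, then $\lambda_{n-1}=2\sigma$, where $\sigma$ is the sign representation. Let $\Gamma\subset RO(G)$ be spanned by $1$, the $\lambda_i$, and $\sigma$ if $p=2$. Put $R=\bigoplus_{V\in\Gamma}H_G^V$. The full ring is obtained from $R$ by adjoining units; see (S2) below.

Throughout, $\varepsilon\in\{0,1\}$, and $\varepsilon=1$ is allowed only if $p=2$. Define
$$m=(m_{-1};m_0,\dots,m_n)=\begin{cases}(1;\,n,n-1,\dots,1,0)&\varepsilon=0,\\ (0;\,1,1,\dots,1,0)&\varepsilon=1.\end{cases}$$

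**Theorem B.** *The following exact quotients exist. Together with $a_0$ and $u_{n-1}$, they generate $R$ as a ring:*
$$\frac{u_{t-1}u_{t+1}}{u_t^2}\qquad(0\le t<n),\tag{B1}$$
$$\frac{a_\sigma^{\varepsilon}\,a_{i+1}^{m_i}\,u_{j-1}^{m_j}}{(a_iu_j)^c}\qquad(-1\le i<j\le n,\ c>n),\tag{B2}$$
$$\frac{u_0\cdot(s/u_j)}{(a_ju_j)^c}\qquad(0\le j<n,\ c\ge0).\tag{B3}$$
*In (B2), omit $a_i,a_{i+1}$ if $i=-1$, and omit $u_{j-1},u_j$ if $j=n$. Without (B3), these classes generate exactly the even part.*

The next theorem goes beyond cyclic groups. Its proof uses Theorem B.

**Theorem C.** *Let $G$ be a finite group with a cyclic Sylow $p$-subgroup $P$. For $\gamma\in N_G(P)$, define $k(\gamma)$ by $\gamma^{-1}x\gamma=x^{k(\gamma)}$ on $P$, with $k=1$ if $P=1$. Call $V\in RO(G)$ **$p$-admissible** if*
$$\det V(\gamma)\cdot k(\gamma)^{\lfloor \dim V/2\rfloor}\equiv1\pmod p\qquad\text{for all }\gamma\in N_G(P).$$
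*If $V$ is $p$-admissible, restriction $H_G^V\otimes\mathbb Z_{(p)}\to H_P^V\otimes\mathbb Z_{(p)}$ is an isomorphism. Otherwise $H_G^V\otimes\mathbb Z_{(p)}=0$.*

*Suppose $G\neq1$ and all Sylow subgroups $P_p$ are cyclic. Then restriction identifies $H_G^V$ with the tuples $(x_p)\in\prod_{p\mid |G|}H^V_{P_p}$ whose entries have a common restriction to the trivial group, and for which $x_p=0$ whenever $V$ is not $p$-admissible. Products are componentwise.*

This covers all groups of square-free order, and the dihedral and dicyclic groups of orders $2d$ and $4d$ with $d$ odd.

The following formula makes the answer explicit. Let $V\in RO(C_{p^n})$, put $D_t=\dim V^{C_{p^t}}$, and suppose $D_n$ is odd. For $0\le t\le n$ put
$$h_t=\sum_{r=1}^t\Big\lfloor\frac{D_r-1}2\Big\rfloor,\qquad \kappa_t=\begin{cases}n-t&V\text{ orientable},\\ \min(1,n-t)&\text{otherwise},\end{cases}$$
except that $\kappa_0=0$ if $D_0>0$. Write $r\prec t$ if $(h_r,r)<(h_t,t)$ lexicographically. Let $h[r,t]$ be the maximum of $h$ between $r$ and $t$ inclusive. Define
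$$\ell_t=\min\Big(\min_{r\prec t}h[r,t],\ \min_{0\le r\le n}\max\big(h[r,t],\,h_r+\kappa_r\big)\Big)-h_t .$$

**Theorem D.** *Let $G=C_{p^n}$. If $V$ is odd, then $H_G^V\cong\bigoplus_t\mathbb Z/p^{\ell_t}$. If $V$ is even, then $H_G^V\cong\mathbb Z^\delta\oplus H_G^{3-\lambda-V}$, where $\delta=1$ if $V$ is orientable of dimension $0$, and $\delta=0$ otherwise. Up to isomorphism, the torsion subgroups that occur are exactly the subgroups of*
$$\mathbb Z/p^n\oplus\mathbb Z/p^{n-2}\oplus\mathbb Z/p^{n-4}\oplus\cdots .$$

The main new results are Theorems A and B, and Theorem C for noncyclic groups. The groups in Theorem D are also determined in [Zh], and I claim no priority for their computation. Proposition 3.1 is a form of the gluing used in [AMR, Ya, Zh]; we include a short proof.

## 2. Standard facts

**(S1)** The assignment $K\mapsto H_K^V$ is a Mackey functor of finitely generated groups in which $\operatorname{tr}\circ\operatorname{res}$ is the index. Hence the torsion of $H_G^V$ is killed by $|G|$, and restriction to a Sylow $p$-subgroup identifies $H^V_G\otimes\mathbb Z_{(p)}$ with the stable elements. The rank of $H_G^V$ is $1$ if $\dim V=0$ and $\det V=1$, and is $0$ otherwise.

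An element $\gamma$ centralizing $K$ acts on $H_K^V$ through a unit of $H_K^0=\mathbb Z$. On underlying spectra this unit is seen to be $\det V(\gamma)$. In particular, $2H_K^V=0$ if $K$ is abelian and $V|_K$ is not orientable.

In the remaining facts, $G=C_{p^n}$.

**(S2)** If $\mu$ is a rotation and $p\nmid k$, there is a unit $v\in H^{\mu^k-\mu}_G$ with $u_{\mu^k}=vu_\mu$ and $a_{\mu^k}=kva_\mu$ [Ze, Prop. 4.25], [Zh, §2.2]. Since $H_G^{\mu^k-\mu}=\mathbb Zv$, both $v$ and $v^{-1}$ are exact quotients of orientation classes. These units move every degree into $\Gamma$ without changing fixed-point dimensions.

**(S3)** Let $W=\lambda_{i_1}+\dots+\lambda_{i_r}$ with $i_1\ge\dots\ge i_r$. The nonzero homology groups of $S^W$ are $\mathbb Zu_W$ in degree $2r$ and, for $0\le k<r$,
$$\widetilde H^G_{2k}(S^W)=\mathbb Z/p^{\,n-i_{k+1}}\cdot u_{i_1}\cdots u_{i_k}a_{i_{k+1}}\cdots a_{i_r}.$$
As $W$ varies, these groups form the ring $B$ generated by the $a_i,u_i$ subject to the gold relations
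$$a_ju_i=p^{j-i}a_iu_j\qquad(0\le i<j\le n).\tag{2}$$
For $j=n$ this says $p^{n-i}a_i=0$. See [HHR, §3], [SY] and [BD, Thm. B].

Let $p=2$, and let $G'\subset G$ have index $2$. The description above shows that restriction $\widetilde H_*^G(S^W)\to\widetilde H_*^{G'}(S^W)$ is onto. It follows that the transfer is injective with image $2\widetilde H_*^G(S^W)$. By the cofibre sequence $G/G'_+\to S^0\to S^\sigma$, the homology groups of the spheres $S^{W+\sigma}$ therefore form the module $a_\sigma B\cong B/2$.

We call $B\oplus a_\sigma B$, or just $B$ for odd $p$, the *positive cone*. It is concentrated in even degrees. It is central, because the only possible commutation signs involve $a_\sigma$, and $2a_\sigma=0$.

**(S4)** The Anderson dual of $H$ is $S^{2-\lambda}\wedge H$ [Ze]; both are the Eilenberg–Mac Lane spectrum of the dual of $\underline{\mathbb Z}$. Hence
$$\operatorname{tors}H_G^V\cong\operatorname{Ext}(H_G^{3-\lambda-V},\mathbb Z).$$

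## 3. Local coordinates

In §§3–5, $G=C_{p^n}$. Define
$$R_j=R[a_0^{-1},\dots,a_{j-1}^{-1},u_j^{-1},\dots,u_{n-1}^{-1}]\qquad(0\le j\le n),$$
$$T_j=R_j[a_j^{-1}]=R_{j+1}[u_j^{-1}]\qquad(0\le j<n).$$
For each $i$, at least one of $a_i,u_i$ is inverted. So these rings are also localizations of the positive cone, and they are concentrated in even degrees.

**Proposition 3.1.** *There is an exact sequence of $R^{\rm ev}$-modules*
$$0\to R^{\rm ev}\to\prod_{j=0}^nR_j\xrightarrow{\ d\ }\prod_{j=0}^{n-1}T_j\xrightarrow{\ \partial\ }R^{\rm odd}\to0,$$
*where $(df)_j=f_j-f_{j+1}$ and $\partial$ raises degree by $1$. Moreover, the product of two odd classes is zero.*

*Proof.* Let $E_j,F_j$ be the corresponding localizations of $H$. Let $X$ be the fibre of the difference map $\prod E_j\to\prod F_j$, and let $C$ be the cofibre of $H\to X$. Write $\pi_\star$ for $\Gamma$-graded homotopy at level $G$.

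Invert the classes that define $R_k$. Then $E_j\to F_j$ becomes an equivalence for $j<k$, and $E_{j+1}\to F_j$ becomes one for $j\ge k$. So $X\to E_k$ becomes an equivalence, and $\pi_\star C\otimes_RR_k=0$.

Put $C_j=C[a_0^{-1},\dots,a_{j-1}^{-1}]$. We show $\pi_\star C_j=0$ by descending induction on $j$. The case $j=n$ was just proved. The fibre of $C_j\to C_{j+1}$ is $S(\infty\lambda_j)_+\wedge C_j$. The cells of $S(\infty\lambda_j)$ have isotropy $C_{p^j}$, where $u_j,\dots,u_{n-1}$ restrict to units. So these classes act invertibly on the fibre. If $\pi_\star C_{j+1}=0$, they act invertibly on $\pi_\star C_j$. Then $\pi_\star C_j=\pi_\star C\otimes_RR_j=0$.

Thus $R=\pi_\star X$. The long exact sequence of $X$ gives the stated sequence, because $R_j$ and $T_j$ are even. Finally, a product of two odd classes is even and vanishes in every $R_j$, so it is zero. ∎

We now introduce coordinates modelled on the Cox coordinates of a toric variety. Let
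$$\Lambda=\mathbb Z[z_{-1}^{\pm1},z_0^{\pm1},\dots,z_n^{\pm1}]/(z_0z_1\cdots z_n-p).$$
For $g=(g_{-1};g_0,\dots,g_n)\in\mathbb Z^{n+2}$, give $z^g$ the degree $V(g)\in\Gamma$ determined by
$$\dim V(g)=2g_{-1},\qquad\dim V(g)^{C_{p^t}}=2(g_{t-1}-g_t)\quad(1\le t\le n).$$
Writing $x_+=\max(x,0)$ and letting $t$ run over $0,\dots,n$, put
$$\mathbf 1=(0;1,\dots,1),\qquad\alpha_i=\big(1;(i-t)_+\big),\qquad\upsilon_i=\big(0;(t-i)_+\big).$$
Then $z^{\mathbf 1}=p$. The elements $z^{\alpha_i},z^{\upsilon_i}$ have the degrees of $a_i,u_i$, and they satisfy (2). Note also that $\upsilon_{-1}=\mathbf 1+\upsilon_0$ and $\upsilon_n=0$.

Every even degree in $\Gamma$ has the form $V(g)+\varepsilon\sigma$, with $\varepsilon$ unique and $g$ unique modulo $\mathbf 1$. The vector $m$ always refers to this value of $\varepsilon$. For a set $I$ of indices, let $\Lambda_I\subset\Lambda$ be the subring spanned by the $z^g$ with $g\ge0$ on $I$.

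**Lemma 3.2.** *Let $L=R_j$ and $I=\{j-1,j\}$, or let $L=T_j$ and $I=\{j\}$. The assignment $a_i\mapsto z^{\alpha_i}$, $u_i\mapsto z^{\upsilon_i}$ identifies the orientable part of $L$ with $\Lambda_I/(z^{\alpha_n})$, compatibly with localization.*

*For $g\ge0$ on $I$, write $\langle g\rangle=a_\sigma^\varepsilon z^g\in L$. These elements span $L$, and*
$$\langle g+\mathbf 1\rangle=p\langle g\rangle,\qquad\langle g\rangle=0\iff g\ge m\text{ on }I.$$

*Proof.* First let $L=R_j$. Let $U$ be the Laurent ring over $\mathbb Z$ on the $n$ inverted classes, and put $x=a_j/u_j$. Put $y=u_{j-1}/a_{j-1}$ if $j\ge1$, and $y=p$ if $j=0$. The relations (2) are equivalent to
$$a_k=p^{k-j}xu_k\quad(j\le k\le n),\qquad u_i=p^{j-1-i}ya_i\quad(0\le i<j),$$
together with $xy=p$ if $j\ge1$. So the orientable part of $R_j$ is
$$U[x,y]/(xy-p,\ p^{n-j}x)\quad(j\ge1),\qquad U[x]/(p^nx)\quad(j=0).$$

On $I$, the exponent vectors of the inverted classes vanish, and those of $x,y$ are $(1,0),(0,1)$. These $n+2$ vectors generate $\mathbf 1,\alpha_0,\upsilon_0,\dots,\upsilon_{n-1}$, which is a basis of $\mathbb Z^{n+2}$. So they too form a basis. It follows that $\Lambda_I$ is $U[x,y]/(xy-p)$ or $U[x]$, respectively, and that $z^{\alpha_n}=p^{n-j}x$. This proves the identification for $R_j$. Inverting $x$ proves it for $T_j$.

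By (S3), the nonorientable part is isomorphic to $\Lambda_I/(z^{\alpha_n},z^{\mathbf 1})$. On $I$, one of $\alpha_n,\mathbf 1$ dominates the other. Now $m=\alpha_n$ for $\varepsilon=0$, and $m=\min(\alpha_n,\mathbf 1)$ for $\varepsilon=1$. So in both cases the ideal is $(z^m)$. Finally, $z^{g-m}\in\Lambda_I$ exactly when $g\ge m$ on $I$. ∎

### Interval classes

Let $-1\le i<j\le n$. Suppose that

- $g_t\ge0$ for $i\le t\le j$;
- $g_j\ge m_j$;
- $g_i\ge m_i$, unless $i=-1$.

Consider the tuple with entry $\langle g\rangle\in R_t$ for $i<t\le j$, and with all other entries zero. By Lemma 3.2 it lies in $\ker d$. It therefore defines an **interval class** $[i,j;g]\in R^{\rm ev}$.

**Lemma 3.3.** *Every homogeneous $f=(f_t)\in R^{\rm ev}$ is an integer combination of interval classes $[i,j;g]$ of the same degree, such that $f_t\ne0$ for all $i<t\le j$.*

*Proof.* We induct on the number of nonzero entries. Write each nonzero entry as $f_t=c_t\langle g+b_t\mathbf 1\rangle$ with $p\nmid c_t$, and shift $g$ so that $\min b_t=0$. Let $i<t\le j$ be a maximal run of indices with $f_t\ne0$ and $b_t=0$. Then $g\ge0$ on $[i,j]$.

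Suppose $j<n$. In $T_j$, the entry $f_j$ maps to $c_j\langle g\rangle$, while $f_{j+1}$ maps to a multiple of $p\langle g\rangle$. These images agree, and $T_j$ is killed by a power of $p$. So $\langle g\rangle=0$ in $T_j$, which means $g_j\ge m_j$. If $j=n$, this inequality holds because $m_n=0$. The same argument gives $g_i\ge m_i$ if $i\ge0$.

Thus $[i,j;g]$ is defined. Subtracting $c_j[i,j;g]$ kills the $j$th entry and leaves the zero entries unchanged. ∎

**Lemma 3.4.**

(a) *If $i\ge0$ and $g_t-m_t$ is monotone on $[i,j]$, then $[i,j;g]=0$.*

(b) *If $g_t\ge g_{t-1}-1$ for $1\le t\le n$, then multiplication by any product of the $u_i$ is injective on $H_G^{V(g)}$.*

*Proof.* (a) We have $g\ge m$ at both endpoints, and hence on all of $[i,j]$. Apply Lemma 3.2.

(b) A class killed by such a product vanishes in $R_0$. By Lemma 3.3, it is a combination of classes $[i,j;g+b\mathbf 1]$ with $i\ge0$. Here $\varepsilon=0$, so $g_t-m_t$ is nondecreasing on $[0,n]$. Apply (a). ∎

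### Odd classes

Let $\partial_j$ be the restriction of $\partial$ to $T_j$. By Proposition 3.1, the classes $\partial_j\langle g\rangle$ with $g_j\ge0$ span $R^{\rm odd}$, and
$$\partial_{t-1}\langle g\rangle=\partial_t\langle g\rangle\qquad\text{if }0<t<n\text{ and }g_{t-1},g_t\ge0.\tag{3}$$
For $0\le j<n$, call $g$ **peaked at $j$** if $g_{-1}<0$, $g_j=0$, and $g$ is nondecreasing on $[0,j]$ and strictly decreasing on $[j,n]$.

**Lemma 3.5.** *If $g$ is peaked at $j$, then $H_G^{V(g)+1}$ is cyclic of order $p^{n-j}$, generated by $\partial_jz^g$.*

*Proof.* Suppose $z^{g+b\mathbf 1}$ is defined in $T_t$. Then $b\ge0$, and $g+b\mathbf 1\ge0$ between $t$ and $j$. So (3) gives $\partial_tz^{g+b\mathbf 1}=p^b\partial_jz^g$. Thus $\partial_jz^g$ generates the group. It is killed by $p^{n-j}$.

In degree $V(g)$, define maps $T_t\to\mathbb Z/p^{n-j}$ by $z^{g+b\mathbf 1}\mapsto p^b$. They are well defined, because $z^{g+b\mathbf 1}=0$ in $T_t$ forces $b\ge n-t-g_t\ge n-j$. Their sum is onto. It kills the image of $d$, as follows:

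- $R_0$ is zero in this degree, since $g_{-1}<0$.
- For $0<t<n$, the two contributions of $R_t$ cancel.
- An element $z^{g+b\mathbf 1}$ of $R_n$ has $b\ge-g_n\ge n-j$.

So the group has order at least $p^{n-j}$. ∎

## 4. Proof of Theorem B

**Step 1: the coordinates are global classes.** Let $e_t$ be the standard basis vectors. Define $z_t=[-1,n;e_t]\in R$, with $\varepsilon=0$. Then $z_{-1}=a_0$ and $z_n=u_{n-1}$.

For $0\le t<n$ we have $e_t=\upsilon_{t-1}-2\upsilon_t+\upsilon_{t+1}$, so $u_t^2z_t=u_{t-1}u_{t+1}$. Lemma 3.4(b) applies to $g=e_t$. Hence $z_t$ is the exact quotient (B1).

**Step 2: the quotients (B2).** Fix $\varepsilon$, $i<j$ and $c>n$. Put
$$\beta=(m_i\alpha_{i+1}-c\alpha_i)+(m_j\upsilon_{j-1}-c\upsilon_j),$$
omitting the first bracket if $i=-1$ and the second if $j=n$. For $t\ge0$,
$$\beta_t=\begin{cases}m_i-(c-m_i)(i-t)&t\le i,\\ 0&i<t<j,\\ m_j-(c-m_j)(t-j)&t\ge j.\end{cases}\tag{4}$$
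Also, $\beta_{-1}=m_i-c<0$ if $i\ge0$, and $\beta_{-1}=0$ if $i=-1$. So $q=[i,j;\beta]$ is defined.

Consider the numerator of (B2). If $i\ge0$, its exponent vector has entry $m_i\ge m_{-1}$ at $t=-1$, and entry $m_i(i+1-t)\ge m_t$ for $0\le t\le i$. For $t\ge j$ its entry is $m_j(t-j+1)\ge m_t$. So the numerator vanishes in $R_t$ unless $i<t\le j$. Comparing entries gives
$$(a_iu_j)^c\,q=a_\sigma^\varepsilon a_{i+1}^{m_i}u_{j-1}^{m_j}.$$

To prove exactness, let $f$ have the degree of $q$ and satisfy $(a_iu_j)^cf=0$. For $i<t\le j$ the denominator is a unit in $R_t$, so $f_t=0$. By Lemma 3.3, $f$ is a combination of classes $[i',j';\beta+b\mathbf 1]$ with $j'\le i$ or $i'\ge j$.

- Suppose $j'\le i$. Then $\beta_{-1}<0$, which forces $i'\ge0$. By (4), $\beta_t-m_t$ is nondecreasing on $[0,i]$.
- Suppose $i'\ge j$. On $[j,n]$, each step lowers $\beta_t$ by at least $1$ and lowers $m_t$ by at most $1$. So $\beta_t-m_t$ is nonincreasing there.

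In both cases the class is zero by Lemma 3.4(a). So $f=0$, and $q$ is the exact quotient (B2). The case $(i,j,\varepsilon)=(-1,n,1)$ gives $a_\sigma$ itself.

**Step 3: the even part.** Let $[i,j;g]$ be any interval class. By definition, $g\ge\beta$ on $[i,j]$. Outside $[i,j]$, the entries of $\beta$ tend to $-\infty$ as $c\to\infty$. So for large $c$ we have $g\ge\beta$ everywhere, and
$$[i,j;g]=\prod_tz_t^{\,g_t-\beta_t}\cdot[i,j;\beta].$$
By Lemma 3.3, the $z_t$ and the classes (B2) generate $R^{\rm ev}$.

**Step 4: the odd part.** Suppose multiplication by a monomial carries one vector peaked at $j$ to another. By Lemma 3.5, it is then an isomorphism between the corresponding odd groups.

The vector $-\alpha_0-\upsilon_0$ is peaked at $0$, and its odd group is $H_G^{3-2\lambda}$. So we may take $s=\partial_0z^{-\alpha_0-\upsilon_0}$. Another choice of $s$ only multiplies the classes (B3) by an integer prime to $p$.

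The vector $-\alpha_0-\upsilon_0-\upsilon_j$ is also peaked at $0$. So the exact quotient $s/u_j$ exists, and (3) gives
$$u_0\cdot(s/u_j)=\partial_0z^{-\alpha_0-\upsilon_j}=\partial_jz^{-\alpha_0-\upsilon_j}.$$
For every $c\ge0$, the vector
$$\beta'=-\alpha_0-\upsilon_j-c(\alpha_j+\upsilon_j)$$
is peaked at $j$. So $\partial_jz^{\beta'}$ is the exact quotient (B3).

We have $\beta'_j=0$, and all other entries of $\beta'$ tend to $-\infty$ as $c\to\infty$. Hence, for any $g$ with $g_j\ge0$ and for large $c$,
$$\partial_j\langle g\rangle=a_\sigma^\varepsilon\prod_tz_t^{\,g_t-\beta'_t}\cdot\partial_jz^{\beta'},$$
with all exponents nonnegative. These classes span $R^{\rm odd}$. ∎

The proof also shows that the orientable degrees require only the generators with $\varepsilon=0$.

**Example.** For $C_4$ we have $z_0=2u_{2\sigma}/u_\lambda$. Splitting the interval gives $z_0^2=[-1,0;2e_0]+[0,2;2e_0]$. This is the "exotic multiplication" of [Ge, §4.2]:
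$$(2u_{2\sigma}/u_\lambda)^2=4u_{2\sigma}^2/u_\lambda^2+a_\sigma^4/a_\lambda^2 .$$

## 5. Proof of Theorem D

By (S1), (S2) and (S4), it suffices to treat odd $V\in\Gamma$. Write $V-1=V(g)+\varepsilon\sigma$ with $g_0=0$. Then $g_t=-h_t$ for $t\ge0$, and $g_{-1}\ge0$ exactly when $D_0>0$.

Put $x_t=\partial_t\langle g+h_t\mathbf 1\rangle$ for $t<n$, and $x_n=0$. By Proposition 3.1 and Lemma 3.2, the group $H_G^V$ has generators $x_0,\dots,x_n$ and relations
$$p^{\kappa_t}x_t=0,\qquad p^{M_t-h_{t-1}}x_{t-1}=p^{M_t-h_t}x_t,\quad\text{where }M_t=\max(h_{t-1},h_t).$$
The exceptional value $\kappa_0=0$ records the contribution of $R_0$.

We decompose this group by the elder rule of persistent homology [EH]. Replace $p$ by a variable $\tau$ of degree $1$, and give $x_t$ degree $h_t$. This defines a graded $\mathbb Z[\tau]$-module $A$ with $A/(\tau-p)A=H_G^V$.

For each $b$, split $\{t:h_t\le b\}$ into maximal runs of consecutive indices. Call a run *live* if it contains no $r$ with $h_r+\kappa_r\le b$. The degree $b$ part of $A$ is free abelian on the live runs. By the definition of $\ell_t$, the index $t$ is the $\prec$-least element of a live run exactly when $h_t\le b<h_t+\ell_t$.

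Consider the run containing $t$ at level $h_t+\ell_t$. If it is not live, put $y_t=x_t$. Otherwise it has a least element $r\prec t$, and we put $y_t=x_t-\tau^{h_t-h_r}x_r$. In both cases $\tau^{\ell_t}y_t=0$.

In degree $b$, order the live runs by their least elements. The elements $\tau^{b-h_t}y_t$ with $h_t\le b<h_t+\ell_t$ are unitriangular with respect to this basis. Therefore $A\cong\bigoplus_t\mathbb Z[\tau]/(\tau^{\ell_t})$. Setting $\tau=p$ gives the formula.

For the last assertion, note that $\ell_t\le n-t$. Of two adjacent indices, the $\prec$-larger has $\ell=0$. So the group embeds in $\mathbb Z/p^n\oplus\mathbb Z/p^{n-2}\oplus\cdots$.

Conversely, let integers $0\le d_k\le n-2k$ be given for $0\le2k<n$. Every sequence of odd integers $D_t$ comes from an orientable $V$. Choose one with
$$D_0=-1,\qquad h_{2k}=-k,\qquad h_{2k+1}=d_k-k.$$
Then $\ell_{2k+1}=0$, because $2k\prec 2k+1$. For $t=2k<n$, every term in the minimum defining $\ell_t$ is at least $h_t+d_k$. Equality holds at $r=t+2$, or at $r=n$ if $t=n-1$. So $H_G^V\cong\bigoplus_k\mathbb Z/p^{d_k}$. ∎

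## 6. Proof of Theorem C

Put $w=\lfloor\dim V/2\rfloor$.

**Lemma 6.1.** *Let $p$ be odd, and let $Q\ne1$ be a cyclic $p$-subgroup of $G$. If $\gamma^{-1}x\gamma=x^k$ on $Q$, then $\gamma$ acts on $H_Q^V\otimes\mathbb Z_{(p)}$ by the scalar $\det V(\gamma)\,k^w$.*

*Proof.* Let $\varphi(x)=x^k$, and let $R$ be the ring of §1 for $Q$. An *orientation* of an invertible $H$-module is a generator of its underlying homotopy. Between two equivalent oriented invertible modules there is exactly one homotopy class of orientation-preserving equivalences, because $(H_Q^0)^\times=\{\pm1\}$. By uniqueness, these equivalences are compatible with smash products and with pullback along $\varphi$.

By (S2), they identify each $H_Q^V$ with a homogeneous part of $R$. They also turn pullback along $\varphi$ into a degree-preserving ring automorphism $\Phi$ of $R$. The action of $\gamma$ is pullback along $\varphi$ followed by the equivalence
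$$\gamma:\varphi^*(S^V\wedge H)\to S^V\wedge H,$$
whose underlying degree is $\det V(\gamma)$. So $\gamma$ acts as $\det V(\gamma)\,\Phi$.

By (S2), $\Phi(u_i)=u_i$ and $\Phi(a_i)=ka_i$. To find $\Phi(s)$, use (1). Pullback along $\varphi$ multiplies $H^2(BQ;\mathbb Z)$ by $k$. The join of two $k$th power maps is an equivariant map $S(2\lambda)\to S(2\lambda^k)$, and it induces the identity of $H^2(BQ;\mathbb Z)$. It has degree $k^2$, so on $H$-modules its suspension is $k^2$ times the orientation-preserving equivalence. Thus
$$\Phi(s)=k\cdot k^{-2}s=k^{-1}s.$$

Let $\Psi$ act on $R\otimes\mathbb Z_{(p)}$ by $k^{\lfloor\dim W/2\rfloor}$ in degree $W$. It is a ring map, because products of odd classes vanish. It agrees with $\Phi$ on $a_i$, $u_i$ and $s$.

Suppose $z=y/x$ is an exact quotient by a monomial, and $\Phi y=\Psi y$. Then $\Psi(x)(\Phi z-\Psi z)=0$. Since $\Psi(x)$ is a power of $k$ times $x$, it follows that $\Phi z=\Psi z$. Theorem B now gives $\Phi=\Psi$. ∎

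We now prove Theorem C using stable elements. For any $\gamma\in G$, the subgroups $P\cap\gamma P\gamma^{-1}$ and $P\cap\gamma^{-1}P\gamma$ of $P$ have the same order. Since $P$ is cyclic, they are equal, and $\gamma$ normalizes this subgroup. So a class is stable provided that its restriction to every $Q\le P$ is $N_G(Q)$-invariant. Also, $N_G(Q)/C_G(Q)$ has order prime to $p$, because $P\le C_G(Q)$.

**The case $p=2$.** Every $V$ is admissible. Since $\operatorname{Aut}Q$ is a $2$-group, $N_G(Q)=C_G(Q)$, and by (S1) this group acts through $\det V$. If $\det V=1$, the action is trivial. Otherwise $\det V$ is nontrivial on $P$, so $2H_P^V=0$, and signs fix all restrictions from $P$. In both cases every class is stable.

**The case of odd $p$.** If $V$ is not admissible, some element of $N_G(P)$ acts by a scalar that is not $1$ modulo $p$. Then the only stable element is $0$.

Suppose $V$ is admissible and $Q\neq1$. The scalars in Lemma 6.1 define a character $N_G(Q)\to(\mathbb Z/|Q|)^\times$ of order prime to $p$. On $N_G(P)$ it is trivial modulo $p$, and hence trivial. Its kernel is thus a normal subgroup of $N_G(Q)$ containing a Sylow normalizer. By the Frattini argument, the character is trivial.

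If $w\ne0$, then $H_Q^V$ is killed by $|Q|$. If $w=0$, the scalar is $\pm1$, and so equals $1$. In both cases $N_G(Q)$ acts trivially. For $Q=1$, only $\dim V=0$ matters, and the same Frattini argument gives $\det V=1$. So every class is stable.

**The description by tuples.** Suppose $\dim V=0$ and $\det V=1$. Then $V$ is admissible at every prime, and $H^V_{P_p}\to H_1^V=\mathbb Z$ is an isomorphism away from $p$. The description follows by localizing at each prime.

Otherwise $H_G^V$ is finite, and so is $H^V_{P_p}$ whenever $V$ is $p$-admissible. Indeed, if $\dim V=0$ and $\det V\ne1$, then $V$ is admissible only at $2$, and $V|_{P_2}$ is not orientable. The description is then the primary decomposition. It is multiplicative because restriction is a ring map. ∎

## 7. Proof of Theorem A

For cyclic $p$-groups, parts 1 and 2 follow from Theorem B and (S2).

**Parts 1 and 2 in general.** Let $S$ be the subring in question. Nonzero Euler and orientation classes are even, so in part 1 the ring $S$ lies in the even part. It suffices to prove each asserted equality after localizing at every prime $p$.

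Write $G=P\times Q$, where $P$ is the Sylow $p$-subgroup, possibly trivial. For $V\in RO(P)$, inflation $H_P^V\to H_G^V$ is an isomorphism, since both groups are computed by the fixed points of the same complex of permutation modules. Inflation preserves products, Euler classes and orientation classes. It therefore preserves exact quotients. So $S$ contains the inflation of the even part of $H_P^\star$.

Let $\mu,\nu$ be rotations of $G$, possibly trivial. We claim that
$$u_\nu:H_G^{\mu-\nu}\to H_G^{\mu-2}=\mathbb Zu_\mu$$
is injective. By (S1), this can be checked on Sylow subgroups. There it follows from (S2) and Lemma 3.4(b), with $g=\upsilon_i-\upsilon_j$ and $0\le i,j\le n$. Consequently $H_G^{\mu-\nu}\subset S$.

Let $\mu'$ be the inflation of $\mu|_P$. By Theorem C, restriction identifies both groups $H_G^{\pm(\mu-\mu')}\otimes\mathbb Z_{(p)}$ with $H_P^0\otimes\mathbb Z_{(p)}$. So $S\otimes\mathbb Z_{(p)}$ has a unit in degree $\mu-\mu'$.

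If $p=2$, every degree differs from an inflated degree of the same parity by a combination of the degrees $\mu-\mu'$. If $p$ is odd, the same holds for orientable degrees, and the other degrees vanish $p$-locally. This proves part 1.

For part 2, choose $v\in H_G^{\lambda-\lambda'}\subset S$ that is a $p$-local unit. Then $sv^2\in S$ generates the $p$-group $H_G^{3-2\lambda'}$. So $S$ contains the inflation of the class $s$ for $P$, and hence the inflation of all of $H_P^\star$. The same argument now proves part 2.

**Part 3.** Let $G=C_{2^n}$. Part 2 handles the top level of the Green functor. The level of a proper subgroup $K=C_{2^k}$ is $\bigoplus_{V\in RO(G)}H_K^V$.

The classes $a_i,u_i$ with $i<k$ restrict to the corresponding classes for $K$. By (1), $s$ restricts to a generator of $H_K^{3-2\lambda}$. By Theorem B with $\varepsilon=0$, these restrictions generate every degree spanned by $1,\lambda_0,\dots,\lambda_{k-1}$.

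All other degrees are reached by multiplying by the following units and their inverses:

- $u_\sigma$, which as in [Ge] is an orientation class at proper levels;
- $u_\mu$, for rotations $\mu$ that are trivial on $K$;
- $u_\mu/u_i$, for rotations $\mu$ with kernel $C_{2^i}$, where $i<k$.

These units and their inverses are all exact quotients of monomials.

**Part 4.** First, products of odd classes vanish for every cyclic group. This follows from Proposition 3.1 by localizing at $p$ and restricting to the Sylow subgroup, which preserves parity in every degree that survives the localization.

At each level $K\le G$, let $S_K$ be the sum of the even part and the odd classes killed by $2$. This is a subring containing all Euler and orientation classes.

Suppose $K'\le K$, and $V$ has different parities for $K'$ and $K$. Then $V|_K$ is not orientable, so $2H_K^V=0$. It follows that the rings $S_K$ are closed under restriction and transfer.

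Finally, let $x,y\in S_K$ be homogeneous, and let $z$ be an odd class with $xz=y$ and with the same order as $y$. If $x$ is even, then $y$ is odd, so $2y=0$ and $2z=0$. If $x$ is odd, then $y=0$, so $z=0$. Thus $S_K$ is closed under all quotients in the sense of [Ge].

The class $s$ is odd and has order $|G|>2$, so $s\notin S_G$. ∎
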